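\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title{Spreading speeds for Fisher-KPP equations with shifting diffusivity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faye, Giletti and Holzer computed the spreading speed for a Fisher-KPP equation whose diffusion coefficient is a monotone profile moving at constant speed. We give a short proof of their result, for both monotonicities and all forcing speeds. We bound the solution along a ray $x=vt$, and then compare it with one explicit smooth function in the wedge $0\leq x\leq vt$. This yields a single lower bound on the speed which is sharp in every regime, including the nonlocally pulled one. The proof involves no gluing of sub- or super-solutions, no asymptotic theory of differential equations and no compactness argument. It also shows that the profile only needs to lie between its two limits: neither monotonicity nor a rate of convergence is required.
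\end{abstract}

\section{Introduction}

This paper is concerned with the speed of propagation in the equation
\begin{equation}\label{eq:main}
\partial_t u=\chi(x-c_{het}t)\,\partial_x^2u+\alpha u(1-u),\quad t>0,\ x\in\R,
\end{equation}
where $\alpha>0$, $c_{het}\in\R$ and $\chi$ is a smooth positive function. One may think of $u$ as the density of a population whose motility responds to a second species, itself invading at speed $c_{het}$. For $\chi\equiv d$, compactly supported data spread at speed $2\sqrt{d\alpha}$ \cite{AW}. For monotone $\chi$, the speed was found by Faye, Giletti and Holzer \cite[Theorems 1 and 3]{FGH}. They showed that the front may lock to the heterogeneity, or may fall far behind it and still be accelerated by it. The latter effect is known as nonlocal pulling \cite{HS,GL}.

The proof in \cite{FGH} builds barriers regime by regime. One sub-solution joins two damped cosines at their inflection points, and another is a perturbed damped cosine. In the nonlocally pulled regime, a third joins a difference of exponentials to a solution of a non-autonomous differential equation with prescribed asymptotics, for which $\chi$ is assumed to converge exponentially fast. Derivative jumps have to be controlled, and convergence to $1$ behind the front comes from a further compactness argument.

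More has been written on the parallel problem in which the growth rate shifts and the diffusivity is constant. It has been treated by Hamilton-Jacobi methods \cite{LY,LNY}, which go back to \cite{F,ES}, and by glued barriers \cite{GGM,JW}. In particular, Jin and Wang \cite{JW} allow any growth profile lying between its limits, by comparing with a step profile. That reduction is not available for \eqref{eq:main}, because ordered diffusivities do not give ordered solutions.

\medskip

Our purpose is to prove the spreading theorems of \cite{FGH} with much less work. We use the size of $u$ on a ray as Dirichlet data for a comparison in a wedge, so that nothing has to be glued. Liu, Liu and Lam \cite[Lemma 2.4]{LLL} used this device to bound a speed from \emph{above} in a competition system, obtaining the estimate on the ray, and the matching lower bound on the speed, from viscosity solutions. Here we use it in both directions and with elementary functions only. The key point is that a high power of the logistic function is a sub-solution of the nonlinear equation for \emph{every} diffusivity in a given range (Lemma~\ref{lem:front}). It therefore crosses the heterogeneity without modification, and since it connects $1$ to $0$ it also gives the convergence behind the front.

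Our two sub-solutions have antecedents. Moving compactly supported bumps are classical \cite{AW,BHN}, and taking a power of a bump to absorb errors in the coefficients is a known device, used for instance in \cite{Hu}. Sub-solutions with a slowly varying decay rate appear in \cite[Section 4.1]{NR}, and the square of the logistic function is the explicit wave of \cite{AZ}.

\medskip

We fix $0<d_-<d_+$ and assume either
\begin{equation}\tag{I}\label{I}
d_-\leq\chi\leq d_+,\qquad \chi(-\infty)=d_+,\qquad \chi(+\infty)=d_-,
\end{equation}
or
\begin{equation}\tag{II}\label{II}
d_-\leq\chi\leq d_+,\qquad \chi(-\infty)=d_-,\qquad \chi(+\infty)=d_+.
\end{equation}
These cases contain the nonincreasing and the nondecreasing profiles of \cite{FGH}, respectively. Throughout, the initial datum $u_0$ takes values in $[0,1]$, is nontrivial and has compact support.

\section{Main results}

Let $c_\pm:=2\sqrt{d_\pm\alpha}$. We say that $u$ spreads with speed $c_u^*$ if
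\[
\lim_{t\to+\infty}\ \sup_{0\leq x\leq ct}|1-u(t,x)|=0\quad\text{for } 0<c<c_u^*,
\qquad
\lim_{t\to+\infty}\ \sup_{x\geq ct}u(t,x)=0\quad\text{for } c>c_u^*.
\]

\subsection{Case \eqref{I}}

\begin{thm}\label{thm:I}
Under \eqref{I}, the solution of \eqref{eq:main} spreads with speed
\[
c_u^*=\begin{cases}
c_- & \text{if } c_{het}<c_-,\\
c_{het} & \text{if } c_-\leq c_{het}\leq c_+,\\
c_+ & \text{if } c_{het}>c_+.
\end{cases}
\]
\end{thm}

This contains \cite[Theorem 1]{FGH}. The complementary result on traveling fronts, \cite[Theorem 2]{FGH}, plays no role in determining the speed, and we do not revisit it.

\subsection{Case \eqref{II}}

\begin{thm}\label{thm:II}
Set
\[
r:=\sqrt{1-\frac{d_-}{d_+}},\qquad
c_{int}:=c_+\left(\sqrt{\frac{d_+}{d_-}}+\sqrt{\frac{d_+}{d_-}-1}\right)=\frac{c_-}{1-r}.
\]
Under \eqref{II}, the solution of \eqref{eq:main} spreads with speed
\[
c_u^*=\begin{cases}
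c_+ & \text{if } c_{het}<c_+,\\[2pt]
\dfrac{c_{het}(1-r)}{2}+\dfrac{c_-^2}{2c_{het}(1-r)}\in(c_-,c_+] & \text{if } c_+\leq c_{het}<c_{int},\\[8pt]
c_- & \text{if } c_{het}\geq c_{int}.
\end{cases}
\]
\end{thm}

This contains \cite[Theorem 3]{FGH}, without its assumption of exponential convergence. The two expressions for $c_{int}$ agree because $(1-r)(1+r)=d_-/d_+$.

The middle formula has the following informal explanation. A tail $e^{-\lambda(x-ct)}$ in the region of diffusivity $d_-$ travels at speed $c=d_-\lambda+\alpha/\lambda$. Near the ray $x=c_{het}t$ it must also match the solution in the region of diffusivity $d_+$, which decays in time at rate $c_{het}^2/(4d_+)-\alpha$. This gives a second expression for $c$ in terms of $\lambda$. We will prove that the true speed lies between these two expressions for every $\lambda\in(0,\sqrt{\alpha/d_-}]$, see \eqref{eq:squeeze}, and then choose $\lambda$ to make them equal.

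\paragraph{Outline of the paper.} All the analysis is in Section~\ref{sec:gen}, which bounds the speed for a general diffusivity. Sections~\ref{sec:I} and~\ref{sec:II} deduce the two theorems by choosing parameters.

\section{General bounds on the spreading speed}\label{sec:gen}

In this section $u$ is the solution, with initial datum $u_0$, of
\[
N(u):=\partial_tu-a(t,x)\,\partial_x^2u-\alpha u(1-u)=0,
\]
where $a$ is smooth and $d_-\leq a\leq d_+$. We rely on two standard consequences of the parabolic maximum principle \cite[Chapter 3]{PW}. First, $0<u\leq1$ for $t>0$. Second, consider a region $\{t\geq T,\ \gamma_1(t)\leq x\leq\gamma_2(t)\}$, with each $\gamma_i$ affine or infinite, and a smooth function $w\geq0$ on it. If $N(w)\geq0$ in the interior and $u\leq w$ on the parabolic boundary, then $u\leq w$ in the region. If $w$ is bounded, the same holds with these three inequalities reversed.

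Define
\[
\lc:=\sup\Big\{c\geq0:\lim_{t\to+\infty}\inf_{0\leq x\leq ct}u(t,x)=1\Big\},\qquad
\uc:=\inf\Big\{c>0:\lim_{t\to+\infty}\sup_{x\geq ct}u(t,x)=0\Big\}.
\]
Then $\lc\leq\uc$, and if they are equal then $u$ spreads with that speed. We also write
\[
\sigma(\lambda):=d_-\lambda+\frac{\alpha}{\lambda},\qquad
\lambda_-:=\sqrt{\frac{\alpha}{d_-}},\qquad
I_d(v):=\max\Big\{0,\frac{v^2}{4d}-\alpha\Big\}.
\]
On $(0,\lambda_-]$, the function $\sigma$ decreases strictly from $+\infty$ to $c_-$.

\begin{prop}\label{prop:gen}
Let $v>0$ and $0<\lambda\leq\lambda_-$. The following hold, with limits taken as $t\to+\infty$.
\begin{enumerate}[(a)]
\item $\uc\leq c_+$.
\item If $a\to d_-$ uniformly for $x\geq vt$, then $\uc\leq\max\{c_-,v\}$.
\item If $v>c_+$ and $a\to d_-$ uniformly for $0\leq x\leq vt$, then
\[
\uc\leq\max\Big\{\sigma(\lambda),\ v-\frac{I_{d_+}(v)}{\lambda}\Big\}.
\]
\item If $a(t,vt+y)$ tends to a constant $d$ locally uniformly in $y$, then
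\[
\lc\geq\min\Big\{\sigma(\lambda),\ v-\frac{I_d(v)}{\lambda}\Big\}.
\]
If moreover $v\leq2\sqrt{d\alpha}$, then letting $\lambda\to0$ gives $\lc\geq v$.
\end{enumerate}
\end{prop}

\subsection{Exponential super-solutions}

\begin{proof}[Proof of Proposition~\ref{prop:gen}(a)--(c)]
For $C>0$, the function $E=Ce^{-\lambda(x-ct)}$ satisfies
\begin{equation}\label{eq:exp}
N(E)\geq(c\lambda-a\lambda^2-\alpha)E.
\end{equation}
This holds for any exponent. Since $a\leq d_+$ and $u_0$ has compact support, for each $\mu>0$ there is therefore a constant $C_\mu$ such that
\begin{equation}\label{eq:global}
u(t,x)\leq C_\mu\, e^{-\mu x+(d_+\mu^2+\alpha)t},\quad t>0,\ x\in\R.
\end{equation}
The choice $\mu=\sqrt{\alpha/d_+}$ proves (a).

For (b), take $c>\max\{c_-,v\}$ and $\lambda=\lambda_-$. By \eqref{eq:exp}, $N(E)\geq0$ in $\{t\geq T,\ x\geq ct\}$ if $T$ is large. For $C$ large we have $u\leq E$ on $x=ct$ because $u\leq 1$, and on $t=T$ by \eqref{eq:global} with $\mu=\lambda_-$. Hence $u\leq E$ in this region, and $\uc\leq c$.

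For (c), the choice $\mu=v/(2d_+)$ in \eqref{eq:global} gives
\begin{equation}\label{eq:rayup}
\sup_{x\geq vt}u(t,x)\leq C_\mu\, e^{-I_{d_+}(v)t}\longrightarrow0.
\end{equation}
Let $c$ exceed the stated maximum, so that $c>\sigma(\lambda)$ and $\lambda(v-c)<I_{d_+}(v)$. By \eqref{eq:exp}, $N(E)\geq0$ in the wedge
\[
W_T:=\{t\geq T,\ 0\leq x\leq vt\}
\]
if $T$ is large. For $C$ large we have $E\geq1$ on the sides $x=0$ and $t=T$, while $E\geq u$ on $x=vt$ by \eqref{eq:rayup}. Hence $u\leq E$ in $W_T$. Together with \eqref{eq:rayup}, this gives $\uc\leq c$.
\end{proof}

\subsection{A sub-solution along a ray}

Both of our sub-solutions are checked with the same identity. If $w=m(t)\phi(x-vt)$ with $m,\phi>0$ and $v\in\R$, and if $P:=-\phi'/\phi$, then
\begin{equation}\label{eq:id}
\frac{N(w)}{w}=\frac{m'}{m}+vP+a(P'-P^2)-\alpha(1-w).
\end{equation}

\begin{lem}\label{lem:ray}
We always have $u(t,0)\to1$ as $t\to+\infty$. Under the assumption of Proposition~\ref{prop:gen}(d), for each $\rho>I_d(v)$ there are $\delta,T>0$ such that $u(t,vt)\geq\delta e^{-\rho t}$ for $t\geq T$.
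\end{lem}

\begin{proof}
Take $\phi(y)=e^{-py}\cos^2(ky)$ with $k>0$, and consider $w$ in the strip $|x-vt|\leq\pi/(2k)$, on whose sides it vanishes. With $h:=2k\tan(ky)$ we have $P=p+h$ and $P'=2k^2+h^2/2$. Maximizing a quadratic in $h$, we get
\begin{align}
vP+a(P'-P^2)&=vp-ap^2+(v-2ap)h-\frac a2h^2+2ak^2\notag\\
&\leq vp-ap^2+\frac{(v-2ap)^2}{2a}+2d_+k^2=:K(t,x).\label{eq:K}
\end{align}

For the first claim take $v=p=0$. Given $\epsilon\in(0,1)$, choose $k$ so that $K=2d_+k^2=\alpha\epsilon$. Let $m$ solve $m'=\alpha m(1-\epsilon-m)$, with $m(1)>0$ so small that $w\leq u$ at $t=1$. Since $w\leq m$, \eqref{eq:id} and \eqref{eq:K} give $N(w)\leq0$. By comparison, $u(t,0)\geq m(t)$ for $t\geq1$. As $m(t)\to1-\epsilon$ and $\epsilon$ is arbitrary, the claim follows.

For the second claim take $p=v/(2d)$ and $m=\delta e^{-\rho t}$. For fixed $k$, we have $K\to v^2/(4d)+2d_+k^2$ uniformly in the strip as $t\to+\infty$. Since $v^2/(4d)<\alpha+\rho$, we can fix $\epsilon,k>0$ small and then $T$ large so that $K\leq\alpha+\rho-\epsilon$ for $t\geq T$. For such $t$, \eqref{eq:id} gives $N(w)\leq(\alpha w-\epsilon)w$. Because $\rho>0$, a small $\delta$ ensures both $\alpha w\leq\epsilon$ for $t\geq T$ and $w\leq u$ at $t=T$. By comparison, $u(t,vt)\geq w(t,vt)=\delta e^{-\rho t}$ for $t\geq T$.
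\end{proof}

\subsection{A sub-solution connecting $1$ to $0$}

\begin{lem}\label{lem:front}
Let $0<\lambda\leq\lambda_-$ and $c<\sigma(\lambda)$. Choose $n\geq2$ with $d_+\lambda/n\leq\sigma(\lambda)-c$, and set
\[
U(y):=\big(1+e^{\lambda y/n}\big)^{-n}.
\]
Then for all $\theta\in(0,1]$ and $L\in\R$, the function $w=\theta\,U(x-ct+L)$ satisfies $N(w)\leq0$ everywhere.
\end{lem}

\begin{proof}
Write $U=(1-q)^n$, where $q:=e^{\lambda y/n}/(1+e^{\lambda y/n})\in(0,1)$. Then
\[
P=\lambda q,\qquad 0<P'=\frac{\lambda^2}{n}q(1-q)\leq\frac{\lambda^2}{n}q,\qquad w\leq(1-q)^2.
\]
Using \eqref{eq:id} with $c$ in place of $v$, and $d_-\leq a\leq d_+$, we find
\begin{align*}
\frac{N(w)}{w}&\leq c\lambda q+\frac{d_+\lambda^2}{n}q-d_-\lambda^2q^2-\alpha(2q-q^2)\\
&=\lambda q\Big(c-\sigma(\lambda)+\frac{d_+\lambda}{n}\Big)-(\alpha-d_-\lambda^2)\,q(1-q)\leq0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}(d)]
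Lemma~\ref{lem:ray} gives $\lc\geq0$, so we may assume that the stated minimum is positive. Let $c>0$ be smaller than it. Then $c<\sigma(\lambda)$ and $\rho:=\lambda(v-c)>I_d(v)$; in particular $c<v$. Fix $\theta\in(0,1)$. By Lemma~\ref{lem:ray}, there are $\delta,T>0$ such that
\[
u(t,0)\geq\theta\quad\text{and}\quad u(t,vt)\geq\delta e^{-\rho t}\qquad\text{for } t\geq T.
\]
Let $w$ be given by Lemma~\ref{lem:front}. Since $U(y)\leq\min\{1,e^{-\lambda y}\}$, on the three sides of $W_T$ we have
\[
w(t,0)\leq\theta,\qquad w(t,vt)\leq e^{-\lambda L}e^{-\rho t},\qquad w(T,x)\leq e^{-\lambda L}e^{\lambda cT}.
\]
As $u(T,\cdot)$ has a positive minimum on $[0,vT]$, for $L$ large we get $w\leq u$ on all three sides, and hence in $W_T$. It follows that, for $0<c'<c$,
\[
\liminf_{t\to+\infty}\ \inf_{0\leq x\leq c't}u(t,x)\geq\lim_{t\to+\infty}\theta\,U\big((c'-c)t+L\big)=\theta.
\]
Letting $\theta\to1$ shows that $\lc\geq c'$. Since $c'$ and $c$ can be taken arbitrarily close to the minimum, the proof is complete.
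\end{proof}

\section{Case \eqref{I} and proof of Theorem~\ref{thm:I}}\label{sec:I}

From now on $a(t,x)=\chi(x-c_{het}t)$. As $t\to+\infty$,
\begin{equation}\label{eq:limits}
\begin{aligned}
&a\to\chi(-\infty)\ \text{ uniformly for } x\leq vt, &&\text{if } v<c_{het},\\
&a\to\chi(+\infty)\ \text{ uniformly for } x\geq vt, &&\text{if } v>c_{het}.
\end{aligned}
\end{equation}
In particular, part (d) of Proposition~\ref{prop:gen} applies to every positive $v\neq c_{het}$.

Assume \eqref{I}. Part (a), and part (b) with any $v>\max\{c_-,c_{het}\}$, give
\[
\uc\leq\min\big\{c_+,\max\{c_-,c_{het}\}\big\}.
\]
Part (d) gives $\lc\geq v$ when $0<v<c_-$ and $v\neq c_{het}$, because $d\geq d_-$. It also does so when $0<v<\min\{c_+,c_{het}\}$, because then $d=d_+$. Thus
\[
\lc\geq\max\big\{c_-,\min\{c_+,c_{het}\}\big\}.
\]
Both bounds equal the speed in Theorem~\ref{thm:I}.\qed

\section{Case \eqref{II} and proof of Theorem~\ref{thm:II}}\label{sec:II}

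Assume \eqref{II}, and suppose first that $c_{het}\geq c_+$. Put
\[
F(\lambda):=c_{het}-\frac1\lambda\Big(\frac{c_{het}^2}{4d_+}-\alpha\Big).
\]
Then
\begin{equation}\label{eq:squeeze}
\min\{\sigma(\lambda),F(\lambda)\}\leq\lc\leq\uc\leq\max\{\sigma(\lambda),F(\lambda)\}\qquad\text{for all } 0<\lambda\leq\lambda_-.
\end{equation}
Indeed, the lower bound follows from Proposition~\ref{prop:gen}(d) with $d=d_+$, by letting $v\downarrow c_{het}$. If $c_{het}>c_+$, the upper bound follows from (c) by letting $v\uparrow c_{het}$. If $c_{het}=c_+$, it follows from (a), since then $F\equiv c_+$.

The smaller root of the quadratic
\begin{equation}\label{eq:quad}
\lambda\big(\sigma(\lambda)-F(\lambda)\big)=d_-\lambda^2-c_{het}\lambda+\frac{c_{het}^2}{4d_+}
\end{equation}
is
\[
\lambda_*:=\frac{c_{het}(1-r)}{2d_-}=\frac{c_{het}}{c_{int}}\,\lambda_-.
\]

\subsection{Case $c_+\leq c_{het}<c_{int}$}

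Here $\lambda_*<\lambda_-$, and \eqref{eq:squeeze} with $\lambda=\lambda_*$ gives
\[
\lc=\uc=\sigma(\lambda_*)=\frac{c_{het}(1-r)}{2}+\frac{c_-^2}{2c_{het}(1-r)}.
\]
This value exceeds $\sigma(\lambda_-)=c_-$, and it is at most $c_+$ by (a).

\subsection{Case $c_{het}\geq c_{int}$}

Here $\lambda_-\leq\lambda_*$, so $F(\lambda_-)\leq\sigma(\lambda_-)=c_-$ by \eqref{eq:quad}, and \eqref{eq:squeeze} gives $\uc\leq c_-$. Part (d) with $v=c_-$ and $d=d_-$ gives $\lc\geq c_-$.

\subsection{Case $c_{het}<c_+$}

In this remaining case, part (d) with $v=c_+$ and $d=d_+$ gives $\lc\geq c_+$, and (a) gives $\uc\leq c_+$. Theorem~\ref{thm:II} is proved.\qed

\begin{rmk}
The form $\chi(x-c_{het}t)$ was used only through \eqref{eq:limits}. Both theorems therefore hold for every smooth $a$ with values in $[d_-,d_+]$ that satisfies \eqref{eq:limits}. An example is $\chi(x-X(t))$ with $X$ smooth and $X(t)/t\to c_{het}$, an extension anticipated in \cite[Remark 1.1]{FGH}.
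\end{rmk}

\end{document}
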